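# Quasi-components of locally pseudocompact groups: the non-abelian case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comfort and Lukács proved that a locally precompact abelian group is the quasi-component of a locally pseudocompact abelian group if and only if it is precompactly generated. We remove commutativity from both groups and characterize all quasi-components of locally pseudocompact groups, with the optimal bound on the weight. For realcompact, precompact and connected groups the characterization is intrinsic. The main step is an intrinsic description of the normal subgroups, closed or not, of connected locally compact groups.

## 1. Introduction

All groups are Hausdorff. We write $G_0$, $q(G)$, $\widetilde G$, $Z(G)$ and $w(G)$ for the identity component, quasi-component, completion, centre and weight of $G$. Conjugation by $x$ is denoted $\operatorname{inn}(x)$. We say that a topological group $A$ **occurs** if it is topologically isomorphic to $q(G)$ for some locally pseudocompact group $G$.

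### Previous results

Extending work of Comfort and van Mill [CvM, 7.6] and Dikranjan [D, 3.6], Comfort and Lukács proved the following.

**Theorem** [CL, 5.6]. *A locally precompact abelian group $A$ is the quasi-component of a locally pseudocompact abelian group $G$ if and only if $A$ is precompactly generated. If $w(A)\ge\omega_1$, one can take $w(G)=w(A)$. If $A$ is precompact, one can take $G$ pseudocompact.*

Say that $G$ *realizes* a pair $(C,A)$, where $A\le C$, if some topological isomorphism $C\to(\widetilde G)_0$ carries $A$ onto $q(G)$. Dikranjan and Lukács showed that every pair with $C$ compact, connected and abelian is realized by a pseudocompact abelian group [DL1, Theorem D′]. They then determined which such pairs are realized by minimal pseudocompact abelian groups [DL2, Theorem A].

These are the strongest characterizations I know of, and all are confined to abelian groups. For abelian $A$, the criterion says that $A$ embeds in a connected locally compact group. That condition is not sufficient in general: $\mathbb R^n\rtimes\{\pm1\}$ embeds in a connected Lie group for every $n$, but we shall see that it occurs exactly when $n$ is even.

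### New results

Call a subgroup $A$ of a connected locally compact group $C$ **δ-normal** if there is a profinite group $P$, acting continuously on $C$ by automorphisms, such that the normalizer of $A$ in $C\rtimes P$ is $G_\delta$-dense. Normal subgroups are δ-normal.

**Theorem A.** *Let $C$ be a connected locally compact group and $A\le C$. The pair $(C,A)$ is realized by a locally pseudocompact group if and only if $A$ is δ-normal in $C$.*

*Hence a topological group occurs if and only if it is a δ-normal subgroup of some connected locally compact group. If $A$ occurs, then $A\cong q(G)$ for a locally pseudocompact $G$ with $w(G)\le\max\{w(A),\omega_1\}$.*

The bound is optimal unless $A$ is connected, locally compact and metrizable, because metrizable locally pseudocompact groups are locally compact.

Theorem A covers all groups but refers to an ambient group. The next two theorems eliminate it. A **flow** on a topological group is a jointly continuous action $(\alpha_t)$ of $\mathbb R$ by automorphisms. Its *time-one map* is $\alpha_1$.

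**Theorem B.** *For any topological group $A$, the following two conditions are equivalent.*

**(N)** *$A$ is topologically isomorphic to a normal subgroup, not necessarily closed, of a connected locally compact group.*

**(F)** *All of the following hold:*

- *(F1) $A$ is locally precompact and precompactly generated;*
- *(F2) $A$ is normal in $\widetilde A$;*
- *(F3) every inner automorphism of $A$ is a finite product of time-one maps of flows on $A$.*

*If $A$ satisfies (F), then $A$ occurs. If $A$ occurs, then its $G_\delta$-closure in $\widetilde A$ satisfies (F). In particular, a group that is realcompact, or metrizable, or complete, or abelian occurs if and only if it satisfies (F).*

For abelian groups (F2) and (F3) are vacuous, so (F) is the criterion of Comfort and Lukács.

**Theorem C.** *Put $M=\widetilde A$.*

**(a)** *If $A$ is precompact, the following are equivalent:*

1. *$A$ is the quasi-component of a pseudocompact group;*
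2. *$A$ occurs;*
3. *$M=M_0Z(M)$, and $\operatorname{inn}(A)$ lies in a pseudocompact subgroup of $\operatorname{Aut}(A)$, where $\operatorname{Aut}(A)$ has the topology of uniform convergence.*

**(b)** *If $A$ is connected, the following are equivalent:*

1. *$A$ is the identity component of a locally pseudocompact group;*
2. *$A$ occurs;*
3. *$M$ is locally compact and $A$ is δ-normal in $M$.*

**Corollary D.**

1. *A Lie group $A$ occurs if and only if $A/A_0$ is finitely generated and $\operatorname{inn}(A)\subseteq\operatorname{Aut}(A)_0$. These are exactly the closed normal subgroups of connected Lie groups.*
2. *A pseudocompact group with completion $M$ occurs if and only if $M=M_0Z(M)$. A metrizable precompact group with completion $M$ occurs if and only if it is normal in $M$ and $M=M_0Z(M)$.*
3. *A group of cardinality less than $2^{\omega}$ occurs if and only if it is abelian and satisfies (F1).*

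Section 7 gives a nilpotent group that occurs but is not normal in any connected locally pseudocompact group. Thus $P$ cannot be omitted from Theorem A, and (F) is not necessary for arbitrary groups.

## 2. Tools

We use the open mapping theorem for σ-compact locally compact groups, together with the following published results.

**(T1)** A group $G$ is locally pseudocompact (pseudocompact) if and only if $\widetilde G$ is locally compact (compact) and $G$ is $G_\delta$-dense in it [CR, CT]. In that case $q(G)=G\cap(\widetilde G)_0$ [CL, 4.5]. A locally precompact group is precompactly generated if and only if its completion is compactly generated [CL, 5.2]. A realcompact locally precompact group is $G_\delta$-closed in its completion [CL, 2.23].

**(T2)** An almost connected locally compact group has arbitrarily small compact normal subgroups with Lie quotient, and it has a largest compact normal subgroup [MZ, I]. A connected locally compact group can be written $C=N\varphi(S)$, where $N$ is compact and normal, $C/N$ is Lie, $S$ is a connected Lie group, and $\varphi:S\to C$ is a continuous homomorphism whose image centralizes $N$ [I]. One-parameter subgroups lift along quotient homomorphisms of locally compact groups [MZ].

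**(T3)** Let $K$ be a compact group (see [HM, Chapter 9]).

- (a) $\operatorname{Aut}(K)_0=\operatorname{inn}(K_0)$ (Iwasawa).
- (b) $K=K_0P$ for some profinite subgroup $P$ (Lee).
- (c) $K_0$ is the product of its centre and a continuous homomorphic image of a product of compact connected Lie groups with simple Lie algebras.

**(T4)** Arcwise connected subgroups of Lie groups are analytic [Y]. If $Y$ is a Lie group with $Y/Y_0$ finitely generated, then $\operatorname{Aut}(Y)$ is a Lie group [H1]. The centre of a connected Lie group lies in an abelian analytic subgroup [H2, Chapter XVI]. Normal analytic subgroups of simply connected Lie groups are closed and simply connected [H2].

Analytic subgroups always carry their Lie topology. A smooth curve with values in an analytic subgroup is smooth for that topology.

**Lemma 1.** *Let $\mu:E\to L$ be a continuous open surjective homomorphism of locally compact groups. If $V$ is a $G_\delta$-set containing $x$, then $\mu(V)$ contains a $G_\delta$-set containing $\mu(x)$. Hence preimages of $G_\delta$-dense sets are $G_\delta$-dense.*

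*Proof.* Choose decreasing compact neighbourhoods $V_n$ of $x$ with $\bigcap V_n\subseteq V$. By compactness, $\mu(\bigcap V_n)=\bigcap\mu(V_n)$. Each $\mu(V_n)$ is a neighbourhood of $\mu(x)$. ∎

**Lemma 2.** *Let $N$ be a compact normal subgroup of a connected locally compact group $C$. Then $N=(N\cap Z(C))N'$, where $N'$ is the image of a product of compact connected simple Lie groups. If $M$ is a closed normal subgroup of $C$, then the image $S_i$ of each factor either lies in $M$ or centralizes $M$.*

*Proof.* By (T3a), $C$ acts on $N$ through $\operatorname{inn}(N_0)$. Hence $N=N_0Z(N)$, both $Z(N)$ and $Z(N_0)$ are central in $C$, and normal subgroups of $N_0$ are normal in $C$. Now apply (T3c).

If $S_i\not\subseteq M$, then $S_i\cap M$ is finite. For $x\in M$, the map $s\mapsto[s,x]$ sends the connected group $S_i$ into this finite group, so it is trivial. ∎

## 3. Proof of Theorem A

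The next lemma is a free-group version of the graph constructions used in [CL] and [DL1], which in turn follow [CvM] and [D].

**Lemma 3.** *Let $L$ be locally compact, and let $A\le L_0$ have $G_\delta$-dense normalizer $H$ in $L$. Put $\kappa=\max\{w(L),\omega_1\}$. There are a profinite group $R$ of weight $\kappa$ and a $G_\delta$-dense subgroup $G\le L\times R$ with*
$$G\cap(L\times\{e\})=A\times\{e\}.$$
*The group $G$ is locally pseudocompact and realizes $(L_0,A)$. It is pseudocompact if $L$ is compact.*

*Proof.* Let $R_1=\prod_{(I,n,h)}\operatorname{Sym}(n)$, where $I\subseteq\kappa$ is finite, $n\ge2$, and $h:2^I\to\operatorname{Sym}(n)$ is any map. For $\xi\in2^\kappa$, define $x_\xi\in R_1$ by $x_\xi(I,n,h)=h(\xi|_I)$. Finitely many distinct $\xi$ have distinct restrictions to some $I$, and free groups are residually finite. Hence the $x_\xi$ freely generate a free group.

Put $R=R_1^{\omega_1}$. There are at most $2^\kappa$ triples $\tau=(h_\tau,\beta,r)$ with $h_\tau\in H$, $\beta<\omega_1$ and $r\in R_1^\beta$. Assign distinct indices $\xi(\tau)$ to them. Let $r_\tau\in R$ agree with $r$ below $\beta$ and equal $x_{\xi(\tau)}$ in all other coordinates.

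The elements $(h_\tau,r_\tau)$ form a $G_\delta$-dense subset of $L\times R$, because $H$ is $G_\delta$-dense and countable subsets of $\omega_1$ are bounded. Let $F$ be the group they generate. Any finitely many $r_\tau$ are free, as one sees in a sufficiently large coordinate. So $F$ projects injectively to $R$.

Since $F$ normalizes $A\times\{e\}$, the set $G=(A\times\{e\})F$ is a subgroup with the required intersection. The remaining assertions follow from (T1). ∎

*Proof of Theorem A.* If $A$ is δ-normal in $C$, apply Lemma 3 to $L=C\rtimes P$.

Conversely, let $G$ be locally pseudocompact, $C=(\widetilde G)_0$ and $A=G\cap C$. In an almost connected open subgroup of $\widetilde G$, choose a compact normal subgroup $N$ with Lie quotient. Then $CN$ is open. Write $N=N_0P$ with $P$ profinite. Multiplication
$$\mu:C\rtimes P\longrightarrow CP=CN$$
is a continuous open surjective homomorphism. The subgroup $\mu^{-1}(G)$ normalizes $A$, and it is $G_\delta$-dense by Lemma 1. So $A$ is δ-normal.

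For the weight bound, let $L=C\rtimes P$ witness δ-normality, and let $M$ be the closure of $A$. Take a base $\mathcal U$ at the identity of $M$ with $|\mathcal U|\le w(A)\cdot\omega$. For each $U\in\mathcal U$, choose a compact normal subgroup $N_U$ of $L$ with $L/N_U$ Lie and $N_U\cap M\subseteq U$. Put $N_*=\bigcap N_U$.

The maps $M\to L/N_*$ and $L/N_*\to\prod L/N_U$ are proper and injective, hence embeddings. Each $L/N_U$ is second countable, so $w(L/N_*)\le w(A)\cdot\omega$. The image of $A$ lies in $(L/N_*)_0$ and still has $G_\delta$-dense normalizer. Apply Lemma 3 to $L/N_*$. ∎

The $G_\delta$-topology is a group topology, and in any topological group the normalizer of a closed subgroup is closed. This gives the following.

**Lemma 4.** *If $P$ witnesses that $A$ is δ-normal in $C$, then the $G_\delta$-closure $A^\delta$ and the closure of $A$ are both normal in $C\rtimes P$.* ∎

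## 4. An embedding theorem for Lie groups

**Proposition 5.** *Let $Y$ be a Lie group with $Y/Y_0$ finitely generated. Let $D$ be a normal analytic subgroup, and let $Z\subseteq Y_0$ be a central subgroup of $Y$. Let $\Gamma(Y)$ be the arc component of the identity in the group*
$$\{\phi\in\operatorname{Aut}(Y):\ \phi|_Z=\mathrm{id},\ \ \phi(y)y^{-1}\in D\text{ for all }y\in Y\}.$$
*If $\operatorname{inn}(Y)\subseteq\Gamma(Y)$, then $Y$ is a closed subgroup of a connected Lie group $Q$ with $Z\subseteq Z(Q)$ and $[Q,Q]\subseteq D$.*

We need a lemma on cocycles.

**Lemma 6.** *Let $\alpha$ be a flow on a connected abelian Lie group $W$, with $\alpha_1=\mathrm{id}$. Let $z:\mathbb R\to W$ be smooth, with $z(s+t)=z(s)\alpha_s(z(t))$ and $z(1)=e$. Then*
$$z(t)=\exp(tw)\,\alpha_t(b)b^{-1}$$
*for some $b\in W$ and some $\alpha$-fixed $w\in\operatorname{Lie}(W)$ with $\exp w=e$.*

*Proof.* The generator $X$ of $\alpha$ on $\operatorname{Lie}(W)$ is semisimple, since $e^X=1$. Write $z'(0)=w+Xu$ with $Xw=0$, and put $b=\exp u$. Both sides of the formula are cocycles with the same derivative at $0$, so they agree. Setting $t=1$ gives $\exp w=e$. ∎

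*Proof of Proposition 5.* The hypothesis gives $[Y,Y]\subseteq D$, so $Y/Y_0$ is abelian. If $Y$ is connected, take $Q=Y$. Otherwise choose $m\in Y$ as follows.

- **Infinite case.** If $Y/Y_0$ is infinite, choose a continuous homomorphism $f:Y\to\mathbb Z$ and $m$ with $f(m)=1$.
- **Finite case.** If $Y/Y_0$ has finite order $k$, choose any $m\notin Y_0$.

We embed $Y$ as a closed subgroup of a Lie group $Y'$ that satisfies the same hypotheses, with the same $D$ and $Z$, and has component group $(Y/Y_0)/\langle mY_0\rangle$. Finitely many repetitions then give $Q$.

**Step 1. A subgroup of $\Gamma(Y)$.** The group $\Gamma=\Gamma(Y)$ is analytic; let $\mathfrak g$ be its Lie algebra. Let $\iota$ be the differential of $\operatorname{inn}:Y\to\operatorname{Aut}(Y)$. Put $\mathfrak d=\operatorname{Lie}(D)$ and $\mathfrak i=\iota(\mathfrak d)$, an ideal of $\mathfrak g$. For $y\in Y$ and $\phi\in\Gamma$,
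$$\operatorname{inn}(y)\,\phi\,\operatorname{inn}(y)^{-1}\phi^{-1}=\operatorname{inn}\big(y\,\phi(y)^{-1}\big)\in\operatorname{inn}(D).$$
So $\operatorname{inn}(y)$ acts trivially on $\mathfrak g/\mathfrak i$.

Let $\Gamma^*$ be the universal cover of $\Gamma$, and let $I$ be its closed normal analytic subgroup with Lie algebra $\mathfrak i$. Every lift of $\operatorname{inn}(y)$ has central image in $\Gamma^*/I$. By (T4), there is a subalgebra $\mathfrak h\supseteq\mathfrak i$ of $\mathfrak g$ with $\mathfrak h/\mathfrak i$ abelian and
$$\operatorname{inn}(Y)\subseteq\operatorname{inn}(D)\exp\mathfrak h .$$
Let $H\supseteq\operatorname{inn}(Y)$ be the analytic subgroup of $\Gamma$ with Lie algebra $\mathfrak h$. After multiplying $m$ by an element of $D$, we have a flow $\alpha_t=\exp(tX)$ in $\Gamma$ such that
$$\alpha_1=\operatorname{inn}(m),\qquad \operatorname{Ad}(\gamma)X-X\in\mathfrak i\quad\text{for all }\gamma\in H.\tag{1}$$

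**Step 2. We may assume that $\alpha$ fixes $m$.** Let $W$ be the identity component of the closed subgroup $D\cap Z(Y)$ of $D$. Then $\alpha_1$ is trivial on $W$. Since $\alpha_t$ commutes with $\operatorname{inn}(m)$, the curve $z(t)=\alpha_t(m)m^{-1}$ lies in $W$. It satisfies the hypotheses of Lemma 6. Replacing $m$ by $b^{-1}m$ preserves (1) and gives
$$\alpha_t(m)=\exp(tw)\,m,\qquad w\in\operatorname{Lie}(W),\quad\exp w=e.$$

In the infinite case, define $\beta_t(y)=\exp(-tf(y)w)\,y$. This is a flow in $\Gamma$, because $f$ vanishes on $W$ and $Z$. Moreover $\beta_1=\mathrm{id}$. The connected group $\Gamma$ preserves $f$, and it fixes pointwise the discrete kernel of $\exp:\operatorname{Lie}(W)\to W$, which contains $w$. So $\beta_t$ is central in $\Gamma$. The flow $\beta_t\alpha_t$ therefore satisfies (1) and fixes $m$. Use it in place of $\alpha$.

In the finite case, let $Y^*$ be the universal cover of $Y_0$, and let $m^*\in Y^*$ lift $m^k$. The lifted flow satisfies $\alpha_t(m^*)=\exp(ktw)m^*$ and $\alpha_k=\operatorname{inn}(m^*)$. Hence $\exp(k^2w)=e$ in $Y^*$. By (T4), a nontrivial central one-parameter subgroup of $Y^*$ is injective. So $w=0$.

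**Step 3. The group $Y'$.** Put $E=Y\rtimes_\alpha\mathbb R$, and write $e_t=\exp(t\xi)$ for the elements of the factor $\mathbb R$. The element $c=m^{-1}e_1$ is central and generates a discrete subgroup. Put $Y'=E/\langle c\rangle$.

Then $Y$ is a closed subgroup of $Y'$, and $Y'$ has the stated component group. Also $Z$ is central in $Y'$, $D$ is normal, and $[Y',Y']\subseteq D$. It follows that $\operatorname{inn}(Y'_0)\subseteq\Gamma(Y')$. It remains to show that conjugation by each $y\in Y$ belongs to $\Gamma(Y')$.

**Step 4. Every $\gamma\in H$ extends to an element of $\Gamma(Y')$.** Join the identity to $\gamma$ by a smooth path $\gamma_s$ in $H$. By (1), there is a smooth path $v_s\in\mathfrak d$ with $v_0=0$ and $\iota(v_s)=\operatorname{Ad}(\gamma_s)X-X$. The element $\exp t(\xi+v_s)$ of $E$ acts on $Y$ as $\gamma_s\alpha_t\gamma_s^{-1}$. Therefore
$$\hat\gamma_s(ye_t)=\gamma_s(y)\exp t(\xi+v_s)$$
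defines a smooth path of automorphisms of $E$. They fix $Z$ pointwise and are trivial modulo $D$.

The curve $\hat\gamma_s(c)c^{-1}$ starts at $e$ and lies in the abelian Lie group $D\cap Z(E)$. Write it as $\exp u_s$, where $u_s$ is a smooth path in the Lie algebra of that group and $u_0=0$. Since $\iota(u_s)=0$, we may replace $v_s$ by $v_s-u_s$. After this change $\hat\gamma_s(c)=c$, so the path descends to $Y'$. Its endpoint is the required extension.

**Step 5. Conclusion.** Let $y\in Y$, and now regard $\operatorname{inn}(y)$ as an automorphism of $Y'$. By Step 4, some $\phi\in\Gamma(Y')$ agrees with it on $Y$. Then $\psi=\phi^{-1}\operatorname{inn}(y)$ fixes $Y$ pointwise and is trivial modulo $D$.

The curve $z(t)=\psi(e_t)e_t^{-1}$ lies in $D$ and centralizes $Y$, so it lies in $W$. It is a cocycle, and $z(1)=e$ because $e_1=m$ in $Y'$. Take new $b$ and $w$ from Lemma 6, and put $\theta=\operatorname{inn}(b)\psi$. Then
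$$\theta(xe_t)=\exp(tw)\,xe_t\qquad(x\in Y),$$
and $\exp(\mathbb Rw)$ is central in $Y'$. It suffices to prove that $\theta\in\Gamma(Y')$.

In the infinite case, extend $f$ to a homomorphism $Y'\to\mathbb R$ by $f(xe_t)=f(x)+t$. Then $\theta$ is the time-one map of the flow $g\mapsto\exp(sf(g)w)\,g$, which lies in $\Gamma(Y')$.

In the finite case, $y^k\in Y_0$, so $\theta^k\in\operatorname{Aut}(Y')_0$. Hence the lift of $\theta^k$ to the universal cover $Y^*\rtimes\mathbb R$ of $Y'_0$ fixes the kernel of the covering pointwise. This kernel contains $(m^*)^{-1}e_k$, which the lift multiplies by $\exp(k^2w)$. As in Step 2, $w=0$. So $\theta=\mathrm{id}$. ∎

## 5. Proof of Theorem B

### (N) implies (F)

Let $A$ be normal in $C=N\varphi(S)$, as in (T2), and let $M$ be its closure. Condition (F2) is clear.

The group $MN/N\cong M/(M\cap N)$ is closed and normal in the connected Lie group $C/N$. Its component group is a quotient of $\pi_1(C/MN)$, so it is finitely generated. Thus $M$ is compactly generated, and (F1) follows from (T1).

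Every element of a product of compact connected Lie groups lies on a one-parameter subgroup. By Lemma 2, $C$ is therefore generated by its centre and its one-parameter subgroups. Conjugation by the latter gives flows on $A$, which proves (F3).

### (F) implies (N)

Put $M=\widetilde A$, a compactly generated locally compact group. A flow on $A$ is equicontinuous on compact time intervals, so it extends to a flow on $M$.

**Step 1. Separating the compact part.** Flows act trivially on $M/M_0$. By (F3) and density, $M/M_0$ is abelian. Being compactly generated and totally disconnected, it is the product of some $\mathbb Z^l$ and a compact group [HR, 9.8]. The preimage of the compact factor is an open, characteristic, almost connected subgroup of $M$. Let $K$ be its largest compact normal subgroup. Then $K$ is characteristic in $M$, and $M/K$ is a Lie group with finitely generated component group.

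Let $J$ be the centralizer of $K$ in $M$. By (T3a) and (F3), $A$ lies in the closed subgroup $K_0J$. Hence
$$M=K_0J,\qquad K=K_0Z(K),\qquad Z(K)=K\cap J\subseteq Z(M).$$

Call a flow on $M$ *special* if it preserves $A$ and fixes $K$ pointwise. Let $\alpha$ be any flow on $M$ that preserves $A$. By (T3a) and (T2), it acts on $K$ as $\operatorname{inn}(k_t)$ for a one-parameter subgroup $(k_t)$ of $K_0$. The automorphisms $\operatorname{inn}(k_t)^{-1}\alpha_t$ are trivial on $K$ and agree with $\alpha_t$ on $J$. So they form a flow, which is special by (F2).

Write $a\in A$ as $ky$ with $k\in K_0$ and $y\in J$. Then $\operatorname{inn}(y)$ is trivial on $K$ and agrees with $\operatorname{inn}(a)$ on $J$. By (F3), it is a product of time-one maps of special flows.

Since $A$ is dense, we can choose such elements $y_1,\dots,y_n\in J$ that generate the component group of $M/K$. Let $\alpha^1,\dots,\alpha^r$ be the special flows used for them.

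**Step 2. Making $K$ connected.** Embed $Z(K)$ in a product $T$ of circles. Replace $M$ by the central product
$$(M\times T)/\{(z,z^{-1}):z\in Z(K)\},$$
and replace $K$ and $J$ by $KT$ and $JT$. Extend the flows $\alpha^j$ by the identity on $T$. In the new notation:

- $M=JK$, where $J$ and $K$ commute and $K$ is compact and connected;
- $J\cap K=T$ is central, and $J/T\cong M/K$ is the same Lie group as before;
- $A$ is normal in $M$, and $AK$ is dense.

**Step 3. A finite-dimensional supplement to $K$.** We construct a subgroup $Y\le J$ with a finer Lie group topology such that:

- $Y$ is generated by $Y_0$ and the $y_i$;
- $YT=J$ and $Y\cap T\subseteq Y_0$;
- each $\alpha^j$ restricts to a flow on $Y$.

As $T'$ runs through the subproducts of $T$ of finite codimension, $J$ is the inverse limit of the Lie groups $J/T'$. Put $\mathfrak j=\varprojlim\operatorname{Lie}(J/T')$. It maps onto $\operatorname{Lie}(J/T)$. The kernel $\mathfrak t$ is central and of finite codimension, and $\exp\mathfrak t=T$.

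Each $\alpha^j$ acts smoothly on every $J/T'$. It thus defines a derivation $d_j$ of $\mathfrak j$ and vectors
$$\xi_{ij}=\tfrac{d}{dt}\big|_{t=0}\ \alpha^j_t(y_i)y_i^{-1}\in\mathfrak j.$$
The operators $d_j$ and $\operatorname{Ad}(y_i)-1$ vanish on $\mathfrak t$, so they have finite rank. Similarly, $[\mathfrak j,\mathfrak j]$ is finite-dimensional. Choose a finite-dimensional subspace $\mathfrak y$ with $\mathfrak y+\mathfrak t=\mathfrak j$ that contains $[\mathfrak j,\mathfrak j]$, the ranges of these operators, and all $\xi_{ij}$. It is an ideal invariant under every $d_j$ and $\operatorname{Ad}(y_i)$.

The compatible maps $\mathfrak y\to\operatorname{Lie}(J/T')$ integrate to a homomorphism, with discrete kernel, from the simply connected group of $\mathfrak y$ to $J$. Let $Y_0$ be its image, with the Lie topology. The $y_i$ and $\alpha^j_t$ act on $Y_0$ by Lie automorphisms, smoothly in $t$. So $Y=\langle Y_0,y_1,\dots,y_n\rangle$ is a Lie group with identity component $Y_0$, and $YT=J$.

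In every $J/T'$, the curve $\alpha^j_t(y_i)y_i^{-1}$ has as right logarithmic derivative the image of $e^{td_j}\xi_{ij}\in\mathfrak y$. By uniqueness for differential equations, it is a smooth curve in $Y_0$. Hence $\alpha^j$ restricts to a flow on $Y$.

Each $\operatorname{inn}(y_i)$ consequently acts trivially on $Y/Y_0$, so this group is finitely generated abelian. Thus $Y\cap T$ is generated by $Y_0\cap T$ and finitely many elements $\exp w_\nu$ with $w_\nu\in\mathfrak t$. Add the span $V$ of the $w_\nu$ to $\mathfrak y$. This replaces $Y_0$, $Y$ and $Y\cap T$ by their products with $\exp V$, and it ensures that $Y\cap T\subseteq Y_0$.

Put $Z=Y\cap T$. By the open mapping theorem,
$$M\cong(Y\times K)/\Delta,\qquad\Delta=\{(z,z^{-1}):z\in Z\}.\tag{2}$$
In particular $Y\to M/K$ is open, so $Y\cap AK$ is dense in $Y$.

**Step 4. The hypothesis of Proposition 5.** Let $D$ be the arc component of the identity of $A\cap Y$ in the Lie topology of $Y$. It is a normal analytic subgroup of $Y$; let $\mathfrak d$ be its Lie algebra.

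Let $\alpha$ be a special flow that restricts to a flow on $Y$. Consider the smooth map
$$\delta:Y\to\mathfrak y,\qquad\delta(y)=\tfrac d{dt}\big|_{t=0}\ \alpha_t(y)y^{-1}.$$
If $y=ak$ with $a\in A$ and $k\in K$, then $\alpha_t(y)y^{-1}=\alpha_t(a)a^{-1}\in A$. This curve therefore lies in $D$, and $\delta(y)\in\mathfrak d$. By density, $\delta(Y)\subseteq\mathfrak d$.

For arbitrary $y\in Y$, the right logarithmic derivative of $\alpha_t(y)$ is $\delta(\alpha_t(y))\in\mathfrak d$. Hence $\alpha_t(y)\in Dy$, and $\alpha_t\in\Gamma(Y)$.

This applies to the $\alpha^j$ and to the flows $\operatorname{inn}(\exp tv)$ with $v\in\mathfrak y$. Therefore $\operatorname{inn}(Y)\subseteq\Gamma(Y)$.

**Step 5. The connected group.** Take $Q$ from Proposition 5. The subgroup $\Delta$ is closed and central in $Q\times K$. So
$$C=(Q\times K)/\Delta$$
is a connected locally compact group, and by (2) it contains $M$ as a closed subgroup. The group $K$ normalizes $A$. For $g\in Q$ and $a=yk\in A$, with $y\in Y$ and $k\in K$,
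$$gag^{-1}=(gyg^{-1}y^{-1})\,a\in Da\subseteq A.$$
Thus $A$ is normal in $C$, which proves (N).

### The remaining assertions

Condition (N) implies that $A$ occurs, by Theorem A. If $A$ occurs, then $A^\delta$ satisfies (N) by Theorem A and Lemma 4, and hence satisfies (F). In particular $\widetilde A$ is locally compact and compactly generated, so $A$ satisfies (F1). This settles the abelian case. If $A$ is realcompact, metrizable or complete, then $A=A^\delta$; in the realcompact case this is part of (T1). ∎

## 6. Proofs of Theorem C and Corollary D

*Proof of Theorem C(a).* We regard $\operatorname{Aut}(A)$ as a subgroup of $\operatorname{Aut}(M)$, which is complete in its two-sided uniformity. The implication 1⇒2 is trivial.

**2⇒3.** Let $L=C\rtimes P$ witness that $A$ is δ-normal. By Lemma 4, conjugation defines a continuous homomorphism $\rho:L\to\operatorname{Aut}(M)$. By (T3a), $\rho(C)=\operatorname{inn}(M_0)$. Hence $M=M_0Z(M)$, and $\rho(L)=\operatorname{inn}(M_0)\rho(P)$ is compact. The image of the normalizer of $A$ is $G_\delta$-dense in $\rho(L)$, so it is pseudocompact. It lies between $\operatorname{inn}(A)$ and $\operatorname{Aut}(A)$.

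**3⇒1.** Let $\Gamma$ be the given pseudocompact group. Its closure $\Lambda$ in $\operatorname{Aut}(M)$ is compact and contains $\operatorname{inn}(M)$, and $\Gamma$ is $G_\delta$-dense in $\Lambda$.

The group $\Lambda$ acts continuously on the discrete dual $X$ of $Z(M)$. It therefore acts on $T=\mathbb T^X$ by permuting coordinates, and the evaluation embedding $Z(M)\to T$ is equivariant. So $\Lambda$ acts on the compact central product
$$C=(M\times T)/\{(z,z^{-1}):z\in Z(M)\}.$$
This group is connected because $M=M_0Z(M)$.

Conjugation on $M$ maps $L=C\rtimes\Lambda$ onto $\Lambda$. The preimage of $\Gamma$ normalizes $A$ and is $G_\delta$-dense by Lemma 1. Since $A\le C\le L_0$, Lemma 3 gives the required pseudocompact group. ∎

*Proof of Theorem C(b).* Theorem A gives 3⇒2. A connected quasi-component is the identity component, which gives 2⇒1.

**1⇒3.** Let $A=G_0$. Then $M$ is a closed connected normal subgroup of $\widetilde G$. Take $N=N_0P$ as in the proof of Theorem A; it is a $G_\delta$-set in $\widetilde G$. Let $U$ be the centralizer of $M$ in $N$. Lemma 2, applied to $N_0$, gives $N_0\subseteq(N_0\cap M)U$. Hence multiplication $\mu:M\rtimes P\to\widetilde G$ induces a surjection from the compact subgroup $B=(N_0\cap M)\rtimes P$ onto $N/U$.

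Let $V\subseteq M\rtimes P$ be a $G_\delta$-set containing a point $x$. By Lemma 1, the set $\mu(B\cap x^{-1}V)\,U$ contains a nonempty $G_\delta$-set of $N$, and hence of $\widetilde G$. Thus $G$ meets $\mu(V)U$. So some element of $V$ acts on $M$ as an element of $G$ does, and therefore normalizes $A=G_0$. ∎

*Proof of Corollary D.*

1. If a Lie group $A$ occurs, then it satisfies (F), which gives both conditions. Conversely, assume both conditions and apply Proposition 5 with $Y=A$, $D=A_0$ and $Z=\{e\}$. It makes $A$ a closed normal subgroup of a connected Lie group. Every such subgroup occurs, by Theorem A.

2. Necessity follows from Theorems B and C(a). For sufficiency, use Theorem C(a). If $A$ is pseudocompact, so is $\operatorname{inn}(A)$. If $A$ is normal in $M$, then $\operatorname{inn}(M)$ is a compact subgroup of $\operatorname{Aut}(A)$.

3. Suppose that $A$ is δ-normal in $C$ and that $a,b\in A$ do not commute. Choose a compact normal subgroup $N$ with $C/N$ Lie and $[a,b]\notin N$. Since $N$ is a $G_\delta$-set, $AN=A^\delta N$. So $AN/N$ is normal in $C/N$, by Lemma 4. It contains the conjugacy class of $aN$, which is connected and has more than one point. Hence $|A|\ge2^\omega$. The abelian case is covered by Theorem B. ∎

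## 7. Examples

**Embeddability is not sufficient.** For even $n$, the group $\mathbb R^n\rtimes\{\pm1\}$ is normal in $\mathbb C^{n/2}\rtimes\mathbb T$, so it occurs. For odd $n$, it embeds in $\mathbb R^{n+1}\rtimes SO(n+1)$. It does not occur, because one of its inner automorphisms reverses the orientation of $\mathbb R^n$.

The eventually constant sequences in $SO(3)^{\mathbb N}$ form a connected metrizable precompact group that is not normal in its completion. So this group is neither the quasi-component nor the identity component of any locally pseudocompact group.

**The profinite group is needed.**

**Proposition 7.** *There is a nilpotent group of class two that occurs, but is not normal in any $G_\delta$-dense subgroup of any connected locally compact group.*

*Proof.* Let $H$ be the real Heisenberg group, and choose $x_1,x_2\in H$ with $z=[x_1,x_2]\ne e$. Apply Lemma 3 to the trivial subgroup of $H$. It gives a profinite group $P$ and a $G_\delta$-dense subgroup $F\le H\times P$ that projects injectively to $P$.

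Let $X$ be the disjoint union of the sets $(P/U)\times\{1,2\}$, over all open normal subgroups $U$ of $P$. Then $P$ acts continuously on $T=\mathbb T^X$. Fix $\vartheta\in\mathbb T$ of infinite order. For $i=1,2$, let $u_i\in T$ have value $\vartheta$ at each point $(eU,i)$ and be trivial elsewhere. The elements $p(u_i)$, for $p\in P$ and $i=1,2$, are independent over $\mathbb Z$. Indeed, finitely many distinct elements of $P$ remain distinct in some $P/U$.

Put $C=H\times T$, with $P$ acting only on $T$. Let $A\le C$ be generated by the $F$-conjugates of $(x_1,u_1)$ and $(x_2,u_2)$. Its normalizer in $C\rtimes P$ contains $TF$, which is $G_\delta$-dense by Lemma 1. So $A$ occurs.

We have $[A,A]=\langle z\rangle$. The generators of $A$ have independent images in $T$, so $A/[A,A]$ is free abelian. Hence every homomorphism $\mathbb R\to A$ is trivial.

Suppose that $A$ is normal in a $G_\delta$-dense subgroup $G'$ of a connected locally compact group $C'$. Write $C'=N\varphi(S)$ as in (T2). The closure of $A$ is nilpotent and normal in $C'$, so $N$ centralizes it by Lemma 2. Since $N$ is a $G_\delta$-set, $G'N=C'$. Thus $A$ is normal in $C'$.

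Take a noncentral element $a=n\varphi(s)$ of $A$. The commutators $[s',s]$, for $s'\in S$, generate an arcwise connected, hence analytic, subgroup of $S$. Its image under $\varphi$ is generated by the elements $[\varphi(s'),a]$, so it is a nontrivial subgroup of $A$. Analytic groups are generated by their one-parameter subgroups. We obtain a nontrivial homomorphism $\mathbb R\to A$, a contradiction. ∎
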